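\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}

\begin{document}

\title[Two leading terms prove $q$-Markoff injectivity]
{Two leading terms prove the $q$-analog\\ of the Markoff injectivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markoff number; Christoffel word; $q$-analog}

\begin{abstract}
Each Christoffel word defines a product of $2\times2$ matrices whose upper right entry is a $q$-analog of a Markoff number. Labb\'e, Lapointe and Steiner proved that distinct Christoffel words give distinct polynomials. We give a simpler proof. After rescaling, the two generating matrices are triangular modulo $q^{-2}$ and have the same upper left entry. The two leading terms of the polynomial can then be read off, and they count the letters of the word. The same observation proves injectivity of the trace.
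\end{abstract}

\maketitle

\section{Introduction}

The \emph{Christoffel tree} is the binary tree of pairs of words over $\{\0,\1\}$ with root $(\0,\1)$, in which the children of $(u,v)$ are $(u,uv)$ and $(uv,v)$. The (lower) \emph{Christoffel words} are the two letters and the products $uv$, where $(u,v)$ is a node of this tree \cite[\S 3.2]{BLRS}. The list begins with
\[
\0,\ \1,\ \0\1,\ \0\0\1,\ \0\1\1,\ \0\0\0\1,\ \0\0\1\0\1,\ \0\1\0\1\1,\ \0\1\1\1,\ \ldots
\]
We write $|w|$ for the length of a word $w$ and $|w|_\1$ for its number of $\1$'s.

Markoff numbers are the integers that occur in positive solutions of $x^2+y^2+z^2=3xyz$. They can be computed with the monoid homomorphism $\mu\colon\{\0,\1\}^*\to\GL_2(\Z)$ given by
\[
\mu(\0)=\begin{pmatrix}2&1\\1&1\end{pmatrix}
\quad\text{and}\quad
\mu(\1)=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
\]
Indeed, as $w$ ranges over the Christoffel words, the upper right entry $\mu(w)_{12}$ ranges over the Markoff numbers \cite{Reu09}. For instance, $\mu(\0\0\1\0\1)_{12}=194$. A question raised by Frobenius in 1913, whose history is told in \cite{Aig}, takes the following form in this setting \cite[\S 3.3]{Reu19}.

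\begin{conjecture}[Markoff Injectivity Conjecture]
Distinct Christoffel words $w$ give distinct integers $\mu(w)_{12}$.
\end{conjecture}

Building on the $q$-rationals of \cite{MO}, Leclere and Morier-Genoud \cite{LM} deformed $\mu$ into the homomorphism $\mu_q\colon\{\0,\1\}^*\to\GL_2(\Z[q^{\pm1}])$ with
\[
\mu_q(\0)=\begin{pmatrix}q+q^2&1\\q&1\end{pmatrix}
\quad\text{and}\quad
\mu_q(\1)=\begin{pmatrix}q+2q^2+q^3+q^4&1+q\\q+q^2&1\end{pmatrix}.
\]
Setting $q=1$ gives back $\mu$. The Markoff numbers $194$ and $169$, for example, become
\begin{align*}
\mu_q(\0\0\1\0\1)_{12}&=q^{11}+5q^{10}+12q^9+\dots+4q+1,\\
\mu_q(\0\1\1\1)_{12}&=q^{11}+4q^{10}+10q^9+\dots+3q+1.
\end{align*}
The following statement was conjectured in \cite{LL} and proved by Labb\'e, Lapointe and Steiner \cite{LLS}.

\begin{theorem}\label{thm:main}
If $w$ and $w'$ are Christoffel words and $\mu_q(w)_{12}=\mu_q(w')_{12}$ in $\Z[q]$, then $w=w'$.
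\end{theorem}

The proof in \cite{LLS} establishes by induction a formula for all four entries of $\mu_q(w)$ at $q=e^{i\pi/3}$. It then divides the complex plane into six cones in order to identify a root of unity in that formula. This recovers the number of occurrences of each letter, which determines a Christoffel word.

Later, Evans, Jouteur, Morier-Genoud and Ovsienko \cite[Corollary~4]{EJMO} proved injectivity for a different $q$-analog, which comes from traces and goes back to Kogiso \cite{Kog}. They first express it as a weighted count of perfect matchings of a snake graph, and use this model to recover the word's rational label from the degree and the second coefficient. A perfect matching model for $\mu_q(w)_{12}$ itself is given in \cite[Theorem~10.1]{AL}.

In this note, we keep the reduction to counting letters from \cite{LLS}, and the idea of looking at two leading terms is that of \cite{EJMO}. Our contribution is the observation that these terms are visible in the generating matrices, which become triangular modulo $q^{-2}$ after rescaling. The evaluation at a root of unity, the cones and the matching model are all replaced by the rule for multiplying triangular matrices.

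Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, and it relies on no outside result. In Section~\ref{sec:trace}, we apply the same observation to the traces studied in \cite{EJMO}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The plan is to expand $\mu_q(w)_{12}$ to first order in $t=q^{-1}$. In formulas, we identify the letters $\0$ and $\1$ with the integers $0$ and $1$.

\begin{lemma}\label{lem:leading}
For every word $u\in\{\0,\1\}^*$ and every letter $a\in\{\0,\1\}$, we have
\[
\mu_q(ua)_{12}=q^{d}+(|u|+a)\,q^{d-1}+(\text{lower terms}),
\quad\text{where } d=2|u|+2|u|_\1+a.
\]
\end{lemma}

\begin{proof}
The matrices $q^{-2}\mu_q(\0)$ and $q^{-4}\mu_q(\1)$ have entries in $\Z[t]$, and
\begin{equation}\label{eq:triangular}
q^{-2}\mu_q(\0)\equiv\begin{pmatrix}1+t&0\\t&0\end{pmatrix},
\qquad
q^{-4}\mu_q(\1)\equiv\begin{pmatrix}1+t&0\\0&0\end{pmatrix}
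\pmod{t^2}.
\end{equation}
Both right-hand sides are lower triangular with upper left entry $1+t$. Hence the first row of $q^{-2|u|-2|u|_\1}\mu_q(u)$ is congruent to $\big((1+t)^{|u|},\,0\big)$. The second column of $q^{-a}\mu_q(a)$ has entries $(1+t)^a$ and $t^a$. Multiplying this row by this column gives
\[
q^{-d}\mu_q(ua)_{12}\equiv(1+t)^{|u|+a}\equiv1+(|u|+a)\,t\pmod{t^2}.\qedhere
\]
\end{proof}

The two leading terms are enough to count the letters.

\begin{proposition}\label{prop:count}
For every nonempty word $w\in\{\0,\1\}^*$, the polynomial $\mu_q(w)_{12}$ determines $|w|$ and $|w|_\1$.
\end{proposition}

\begin{proof}
Write $w=ua$ with $a$ a letter. Let $d$ be the degree of $\mu_q(w)_{12}$ and $c$ the coefficient of $q^{d-1}$. By Lemma~\ref{lem:leading}, the parity of $d$ gives $a$. Then $|u|=c-a$ and $|u|_\1=(d-a)/2-|u|$.
\end{proof}

It remains to use the classical fact that a Christoffel word is determined by its proportion of $\1$'s, that is, by $s(w)=|w|_\1/|w|$ (see \cite{BLRS}). For completeness, we recall the usual Stern--Brocot argument. If $s(u)<s(v)$, then the weighted mean $s(uv)$ lies strictly between them. So, starting from $]0,1[$ at the root, each node $(u,v)$ of the Christoffel tree carries an open interval $]s(u),s(v)[$, which the point $s(uv)$ cuts into the intervals of the two children. Distinct nodes therefore have distinct cut points, and none of these equals $s(\0)=0$ or $s(\1)=1$.

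\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:count} gives $|w|=|w'|$ and $|w|_\1=|w'|_\1$. Thus $s(w)=s(w')$, and so $w=w'$.
\end{proof}

\begin{remark}
The argument of \cite{LLS} has a by-product that ours does not: the single value at $q=e^{i\pi/3}$ already separates Christoffel words. Neither argument gives injectivity at $q=1$.
\end{remark}

\section{\texorpdfstring{$w\mapsto\tr\mu_q(w)$}{The trace} is also injective on Christoffel words}\label{sec:trace}

This section is not needed for Theorem~\ref{thm:main}. It shows that \eqref{eq:triangular} also gives the injectivity result of \cite{EJMO} without snake graphs. Let $T_w=q^{-|w|-|w|_\1}\tr\mu_q(w)$.

\begin{proposition}\label{prop:trace}
For every nonempty word $w\in\{\0,\1\}^*$, we have
\[
T_w=q^{e}+|w|\,q^{e-1}+(\text{lower terms}),
\quad\text{where } e=|w|+|w|_\1.
\]
In particular, $w\mapsto T_w$ and $w\mapsto\tr\mu_q(w)$ are injective on Christoffel words.
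\end{proposition}

\begin{proof}
Both triangular matrices in \eqref{eq:triangular} have diagonal $(1+t,0)$, so
\[
q^{-2e}\tr\mu_q(w)\equiv(1+t)^{|w|}\equiv1+|w|\,t\pmod{t^2}.
\]
Thus each of $T_w$ and $\tr\mu_q(w)$ determines $e$ and $|w|$, hence $s(w)$.
\end{proof}

\begin{remark}
To compare with \cite{EJMO}, put $\kappa=q+1+q^{-1}$ and $m_w=T_w/\kappa$. A direct computation gives
\[
m_\0=1,\qquad m_\1=q+q^{-1},\qquad m_{\0\1}=q^2+q+1+q^{-1}+q^{-2}.
\]
The matrices $q^{-|w|-|w|_\1}\mu_q(w)$ have determinant $1$, so the Cayley--Hamilton theorem yields
\[
m_{uuv}=\kappa\,m_u\,m_{uv}-m_v
\quad\text{and}\quad
m_{uvv}=\kappa\,m_v\,m_{uv}-m_u.
\]
These are the initial values and the recurrence of the $q$-Markov numbers of \cite[Proposition~2]{EJMO}. For a Christoffel word $w$, the Laurent polynomial $m_w$ is therefore their $q$-Markov number with label $s(w)$. Proposition~\ref{prop:trace} shows that distinct labels give distinct polynomials, which is \cite[Corollary~4]{EJMO}.
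\end{remark}

\end{document}
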